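\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amsbsy}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\G}{\Gamma}
\newcommand{\h}{\hat}
\newcommand{\As}{A^*}
\newcommand{\Es}{E^*}
\newcommand{\qed}{\hfill\hbox{\rule{3pt}{6pt}}}
\newcommand{\proof}{\noindent{\sc Proof. }}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\title{A SHORT PROOF OF MIKLAVI\v{C}'S THEOREM ON DISTANCE-REGULAR GRAPHS OF NEGATIVE TYPE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\G$ be a distance-regular graph with classical parameters $(D,b,\alpha,\beta)$, where
$D\ge 3$ and $b<-1$. Suppose that $a_1\ne 0$ and that $\G$ is not a near polygon. Let $T$ be the
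Terwilliger algebra of $\G$ at a vertex. Miklavi\v{c} proved that the irreducible $T$-modules with
endpoint $1$ fall into exactly two isomorphism classes, of dimensions $D$ and $2D-2$. He also found
their multiplicities, a basis for each, and the action of the adjacency matrix on these bases.
We derive all of this from one commutator identity in $T$, together with the fact that no
eigenvalue of a regular graph exceeds the valency.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\G$ be a distance-regular graph of negative type with diameter $D\ge 3$ and adjacency matrix
$A$, and let $T$ be its Terwilliger algebra \cite{ter1} at a vertex $x$ (the definitions are in
Sections \ref{sec:prelim} and \ref{sec:neg}). Suppose that $a_1\ne0$ and that $\G$ is not a near
polygon. Miklavi\v{c} \cite{Mi} determined the irreducible $T$-modules with endpoint $1$. They form
two isomorphism classes, one with local eigenvalue $-1$ and dimension $D$, the other with local
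eigenvalue $a_1$ and dimension $2D-2$.

His proof starts from the absence of kites \cite{kite} and parallelograms in $\G$, and from an
equitable partition of the vertex set constructed in \cite{Mi2}. The parameters of the partition are
turned into products in $T$. Further counting gives the Gram matrices of a spanning set, and hence
the dimensions. The proof also quotes from \cite[Theorem 2.2]{HI} that an irreducible module with
endpoint $1$ meets the first subconstituent in a line.

The closest other work is Terwilliger's theory of the modules with endpoint $1$ for a
$Q$-polynomial graph \cite{notes}, which Hobart and Ito \cite{HI} developed for classical
parameters; see also the account in \cite[Section 4]{GK}. The vectors $w_i^{\pm}$ used below come
from that theory. Corollary \ref{cor:irr} is known there, as are formulas of the kind in Theorem
\ref{thm:action} (see \cite[Lemma 2.6, Theorem 5.1]{HI} for nonthin modules). To reach
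Miklavi\v{c}'s theorem by that route one needs the general theory, then \cite{kite} to find the
local eigenvalues, and then a test for thinness such as the Terwilliger polynomial \cite{GK}.

In this paper we give a proof that uses none of these results. Apart from generalities, we quote
only the standard fact that a graph with classical parameters is $Q$-polynomial, with its dual
eigenvalues. We apply a commutator identity for $A_0+\cdots+A_i$ to an eigenvector of the local
graph, with eigenvalue $\eta$, and read off the action of $A$. The identity is a summed form of
Terwilliger's balanced set condition \cite{ineq}, and we include its proof. The main observation is
that the action exhibits $a_2+b(\eta-a_1)$ as an eigenvalue of the $a_2$-regular graph induced on
$\G_2(x)$, unless $\eta=-1$. Since $b$ is negative and $\eta\le a_1$, this forces
$\eta\in\{-1,a_1\}$. The same action reduces linear independence to a single check in the second
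subconstituent, and a trace gives the multiplicities. The full result of \cite{Mi} is recovered in
Theorems \ref{thm:minus}, \ref{thm:a1} and \ref{thm:main}.

\section{Preliminaries}
\label{sec:prelim}

This section fixes our notation. The facts in it are standard and can be found in
\cite{BCN, ter1, survey}.

\medskip\noindent
Let $\G$ be a distance-regular graph with vertex set $X$, distance function $\partial$ and diameter
$D\ge3$. Write $\G_i(y)=\{z\in X\mid\partial(y,z)=i\}$, and $p^h_{ij}=|\G_i(y)\cap\G_j(z)|$ when
$\partial(y,z)=h$. As usual $c_i=p^i_{1,i-1}$, $a_i=p^i_{1i}$, $b_i=p^i_{1,i+1}$ and $k=b_0$, so that
$c_i+a_i+b_i=k$. The numbers $c_1,\ldots,c_D$ and $b_0,\ldots,b_{D-1}$ are positive.

Let $V=\CC^X$, with orthonormal basis $\{\h y\mid y\in X\}$. The {\em distance matrix} $A_i$ has
$(y,z)$-entry $1$ if $\partial(y,z)=i$, and $0$ otherwise. Put $A=A_1$ and let $J$ be the all $1$'s
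matrix. The algebra $M$ generated by $A$ has the basis $A_0,\ldots,A_D$. It also has the basis
$E_0=|X|^{-1}J,E_1,\ldots,E_D$ formed by the orthogonal projections onto the eigenspaces of $A$.
Define scalars $\theta_j$ and $\theta^*_j$ by
$$
A=\sum_{j=0}^D\theta_jE_j,\qquad\qquad E_1=|X|^{-1}\sum_{j=0}^D\theta^*_jA_j .
$$

\medskip\noindent
Fix $x\in X$. Let $\Es_i$ be the orthogonal projection onto the span of
$\{\h y\mid y\in\G_i(x)\}$, and let $\As=\sum_i\theta^*_i\Es_i$ be the {\em dual adjacency matrix}.
We take $A_i=\Es_i=0$ unless $0\le i\le D$. The {\em Terwilliger algebra} $T$ is generated by
$A,\Es_0,\ldots,\Es_D$. Suppose that $\G$ is $Q$-polynomial with respect to $E_0,\ldots,E_D$. Then
the $\theta^*_i$ are distinct, so $A$ and $\As$ generate $T$. Moreover, by \cite[Lemma 3.2]{ter1},
\begin{equation}
\label{eq:Q}
E_h\As E_j=0\qquad\hbox{if } |h-j|>1 .
\end{equation}

\medskip\noindent
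A {\em $T$-module} is a $T$-invariant subspace of $V$. The generators of $T$ are real and symmetric,
so every $T$-module is an orthogonal direct sum of irreducible ones. The {\em endpoint} of an
irreducible $T$-module $W$ is the least $i$ with $\Es_iW\ne0$. An irreducible $T$-module with
endpoint $0$ contains $\h x$, and therefore equals the $T$-module spanned by
$A_0\h x,\ldots,A_D\h x$.

On $\Es_iV$ the matrix $\Es_iA\Es_i$ acts as the adjacency matrix of the graph induced on
$\G_i(x)$. This graph is regular with valency $a_i$, so
\begin{equation}
\label{eq:PF}
\hbox{the eigenvalues of $\Es_iA\Es_i$ on $\Es_iV$ are real and at most $a_i$.}
\end{equation}

\section{Classical parameters and negative type}
\label{sec:neg}

In this section we state our hypotheses and record some identities among the intersection numbers.
The graph $\G$ has {\em negative type} if it has {\em classical parameters} $(D,b,\alpha,\beta)$
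with $b<-1$. This means that
$$
c_i=[i]\,(1+\alpha[i-1]),\qquad b_i=([D]-[i])(\beta-\alpha[i])\qquad(0\le i\le D),
$$
where $[j]=(b^j-1)/(b-1)$ for every integer $j$. We have $[j]\ne0$ for $j\ne0$, and we shall often
use
$$
[j]=[j-1]+b^{j-1}=1+b[j-1].
$$
A graph with classical parameters is $Q$-polynomial with respect to an ordering for which
\begin{equation}
\label{eq:dual}
\theta^*_j-\theta^*_0=(\theta^*_1-\theta^*_0)\,b^{1-j}[j]\qquad(0\le j\le D);
\end{equation}
see \cite[Corollary 8.4.2]{BCN}, and \cite[Section 2]{GK} for this form of the statement.

A {\em $2$-kite} is a set of four vertices inducing a complete graph with one edge removed. As in
\cite{Mi}, we call $\G$ a {\em near polygon} if it has no $2$-kite and $a_i=a_1c_i$ for
$1\le i\le D-1$.

\begin{notation}
\label{not}
{\rm Let $\G$ be distance-regular with classical parameters $(D,b,\alpha,\beta)$, where $D\ge3$ and
$b<-1$. Order the $E_j$ so that \eqref{eq:Q} and \eqref{eq:dual} hold, fix $x\in X$, and keep the
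notation of Section \ref{sec:prelim}. For $1\le i\le D-1$ put
$$
d_i=k-b_i-c_{i+1},\qquad e_i=a_i-b^{i-1}(a_1+1),\qquad g_i=c_i-b^{i-1}.
$$}
\end{notation}

\noindent
The definition gives $k-b_i=[i](\beta+\alpha[D]-\alpha[i])$. Comparing with the case $i=1$, and then
subtracting $c_i$, we get
\begin{equation}
\label{eq:ai}
k-b_i=[i]\big(a_1+1-\alpha b[i-1]\big),\qquad a_i=[i]\big(a_1-\alpha(b+1)[i-1]\big).
\end{equation}
In particular
\begin{equation}
\label{eq:near}
a_i-a_1c_i=-\alpha(a_1+b+1)[i][i-1]\qquad(1\le i\le D).
\end{equation}

\begin{lemma}
\label{lem:scalars}
In the setting of Notation \ref{not}, the following {\rm (i)--(iii)} hold for $1\le i\le D-1$.
\begin{itemize}
\item[{\rm (i)}] $[i+1]g_i=[i-1]c_{i+1}$. In particular $g_1=0$, and $g_i\ne0$ if $i\ge2$.
\item[{\rm (ii)}] $[i]e_i=[i-1]d_i-b^{i-1}$.
\item[{\rm (iii)}] $e_i+bg_i=b^{-1}(b_1-b_i)-1$.
\end{itemize}
\end{lemma}
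\proof
Put $t=a_1-\alpha(b+1)[i]$. By \eqref{eq:ai} and $b[i-1]+[i+1]=(b+1)[i]$,
$$
g_i=[i-1](1+\alpha[i]),\qquad e_i=[i-1]t-b^{i-1},\qquad d_i=[i]t-b^i .
$$
These give (i) and (ii). Together with \eqref{eq:ai} they show that both sides of (iii) equal
$[i-1](a_1+1-\alpha[i])-1$. \qed

\section{An identity in $\boldsymbol{T}$}
\label{sec:id}

In this section we prove the commutator identity. In the setting of Notation \ref{not}, define
$$
S_i=A_0+A_1+\cdots+A_i\quad(0\le i\le D),\qquad\qquad
K=\frac{\As-\theta^*_1I}{\theta^*_1-\theta^*_0}.
$$
By \eqref{eq:dual} we have $K=\sum_j\kappa_j\Es_j$, where
\begin{equation}
\label{eq:kappa}
\kappa_j=b^{1-j}[j-1],\qquad\qquad\kappa_j+1=b^{1-j}[j].
\end{equation}
Thus $\kappa_0=-1$, $\kappa_1=0$ and $\kappa_2=b^{-1}$. The equation $AE_1=\theta_1E_1$ says that
$\sum_jp^h_{1j}\theta^*_j=\theta_1\theta^*_h$. Subtracting the case $h=0$, which is
$k\theta^*_1=\theta_1\theta^*_0$, we find
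\begin{equation}
\label{eq:rec}
\sum_{j=0}^Dp^h_{1j}\kappa_j=\theta_1(\kappa_h+1)\qquad(0\le h\le D).
\end{equation}
For $h=1$ this reads $\theta_1=b^{-1}b_1-1$.

The first half of the next proof is the argument Terwilliger uses to obtain the tridiagonal
relations; see \cite[Section 15]{survey}.

\begin{lemma}
\label{lem:id}
In the setting of Notation \ref{not}, for $1\le i\le D-1$ we have
\begin{equation}
\label{eq:id}
AKS_i-S_iKA=KY-YK,
\end{equation}
where $Y=b^{-1}b_iS_{i-1}+e_iS_i+bg_iS_{i+1}$.
\end{lemma}
\proof
First we show that some $Y\in M$ satisfies \eqref{eq:id}. Write $S_i=\sum_js_jE_j$ and
$Y=\sum_jr_jE_j$. Multiplied by $E_h$ on the left and $E_j$ on the right, \eqref{eq:id} becomes
$$
(\theta_hs_j-s_h\theta_j)\,E_hKE_j=(r_j-r_h)\,E_hKE_j .
$$
Both sides vanish if $h=j$, and by \eqref{eq:Q} also if $|h-j|>1$. So it suffices to choose
$r_0,\ldots,r_D$ with $r_{j+1}-r_j=\theta_js_{j+1}-s_j\theta_{j+1}$ for $0\le j\le D-1$.

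Next we identify $Y$. Write $Y=\sum_hy_hA_h$. Adding a multiple of $I$ to $Y$ does not affect
\eqref{eq:id}, so we may assume $y_0=\theta_1$. Apply \eqref{eq:id} to $\h x$. As $KA\h x=0$ and
$K\h x=-\h x$, the result is $AKS_i\h x=(K+I)Y\h x$. At a vertex of $\G_h(x)$ this says
$$
\sum_{j\le i}p^h_{1j}\kappa_j=(\kappa_h+1)\,y_h ,
$$
and $\kappa_h+1\ne0$ for $h\ge1$. Hence $y_h=0$ for $h>i+1$, and \eqref{eq:rec} gives
$y_h=\theta_1$ for $h<i$. By \eqref{eq:kappa}, \eqref{eq:rec} and Lemma \ref{lem:scalars}(i),(iii),
the remaining coefficients are
$$
y_i=\theta_1-\frac{b_i\kappa_{i+1}}{\kappa_i+1}=\theta_1-b^{-1}b_i=e_i+bg_i,\qquad\quad
y_{i+1}=\frac{c_{i+1}\kappa_i}{\kappa_{i+1}+1}=bg_i .
$$
Therefore $Y=(\theta_1-y_i)S_{i-1}+(y_i-y_{i+1})S_i+y_{i+1}S_{i+1}$ is the stated matrix. \qed

\section{The vectors $\boldsymbol{w_i^+}$ and $\boldsymbol{w_i^-}$: the $\boldsymbol{A}$-action}
\label{sec:action}

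In this section we apply Lemma \ref{lem:id} to an eigenvector of the graph induced on $\G_1(x)$.

\begin{definition}
\label{def:w}
{\rm In the setting of Notation \ref{not}, a {\em local eigenvector} with {\em local eigenvalue}
$\eta$ is a nonzero $w\in\Es_1V$ such that $Jw=0$ and $\Es_1Aw=\eta w$. Given such $w$ and $\eta$,
we put
$$
w_i^+=\Es_iA_{i-1}w,\qquad w_i^-=\Es_iA_{i+1}w,\qquad u_i=S_iw .
$$}
\end{definition}

\noindent
Note that $w_1^+=w$ and $w_0^+=w_{D+1}^+=w_D^-=0$. Also $w_0^-=\Es_0Aw=0$, because the coordinates
of $w$ sum to zero. Hence
\begin{equation}
\label{eq:Aw}
Aw=\eta w+w_2^+ .
\end{equation}

\begin{lemma}
\label{lem:u}
In the setting of Definition \ref{def:w}, the following {\rm (i)--(iii)} hold.
\begin{itemize}
\item[{\rm (i)}] $u_i=w_{i+1}^+-w_i^-$ for $0\le i\le D$. Moreover $w_1^-=-(1+\eta)w$.
\item[{\rm (ii)}] $Ku_i=b^{-i}\big([i]u_i+w_i^-\big)$ for $0\le i\le D$.
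\item[{\rm (iii)}] $Au_i=b_iu_{i-1}+d_iu_i+c_{i+1}u_{i+1}$ for $1\le i\le D-1$.
\end{itemize}
\end{lemma}
\proof
(i) By the triangle inequality, $\Es_hA_jw=0$ unless $|h-j|\le1$. So $\Es_hu_i$ equals $\Es_hJw=0$
for $h<i$, equals $\Es_iJw-w_i^-=-w_i^-$ for $h=i$, equals $w_{i+1}^+$ for $h=i+1$, and vanishes
for $h>i+1$. In particular $-w_1^-=\Es_1(I+A)w=(1+\eta)w$.

\smallskip\noindent
(ii) Use (i), $\kappa_{i+1}=b^{-i}[i]$ and $\kappa_i=b^{-i}([i]-1)$.

\smallskip\noindent
(iii) The $(y,z)$-entry of $AS_i$ counts the neighbours of $y$ within distance $i$ of $z$. It is
$k$, $k-b_i$, $c_{i+1}$ or $0$ according as $\partial(y,z)$ is less than $i$, equal to $i$, equal to
$i+1$, or larger. Thus $AS_i=b_iS_{i-1}+d_iS_i+c_{i+1}S_{i+1}$. \qed

\begin{theorem}
\label{thm:action}
In the setting of Definition \ref{def:w}, for $1\le i\le D-1$ we have
\begin{align}
Aw_i^-={}&b_iw_{i-1}^-+\big(a_i+b^{i-1}(\eta-a_1)\big)w_i^-
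          +g_iw_{i+1}^--b^{i-1}(1+\eta)w_{i+1}^+ , \label{eq:minus}\\[4pt]
Aw_{i+1}^+={}&b_iw_i^++\big(c_{i+1}-c_i+b^{i-1}(\eta-a_1)\big)w_i^- \notag\\
 &+\big(d_i-b^{i-1}(1+\eta)\big)w_{i+1}^++(g_i-c_{i+1})w_{i+1}^-+c_{i+1}w_{i+2}^+ . \label{eq:plus}
\end{align}
\end{theorem}
\proof
We have $Kw=0$, and $KAw=b^{-1}(A-\eta I)w$ by \eqref{eq:Aw}. Apply \eqref{eq:id} to $w$, multiply
by $b^i$, and use Lemma \ref{lem:u}(ii). The left side becomes
$$
A\big([i]u_i+w_i^-\big)-b^{i-1}(A-\eta I)u_i=Aw_i^-+[i-1]Au_i+b^{i-1}\eta u_i ,
$$
and the right side becomes
$$
b_i\big([i-1]u_{i-1}+w_{i-1}^-\big)+e_i\big([i]u_i+w_i^-\big)+g_i\big([i+1]u_{i+1}+w_{i+1}^-\big).
$$
By Lemma \ref{lem:scalars}(i),(ii) and Lemma \ref{lem:u}(iii), the terms in $u_{i-1},u_i,u_{i+1}$ of
the last expression add up to $[i-1]Au_i-b^{i-1}u_i$. Hence
$$
Aw_i^-=b_iw_{i-1}^-+e_iw_i^-+g_iw_{i+1}^--b^{i-1}(1+\eta)u_i ,
$$
which is \eqref{eq:minus} by Lemma \ref{lem:u}(i). For \eqref{eq:plus}, expand
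$Aw_{i+1}^+=Au_i+Aw_i^-$ by Lemma \ref{lem:u}(i),(iii) and \eqref{eq:minus}, noting that
$a_i-d_i=c_{i+1}-c_i$. \qed

\begin{corollary}
\label{cor:irr}
In the setting of Notation \ref{not}, the irreducible $T$-modules with endpoint $1$ are exactly the
spaces $Tw$ with $w$ a local eigenvector. The module $Tw$ is spanned by the vectors $w_i^{\pm}$, and
$\Es_1Tw=\CC w$.
\end{corollary}
\proof
Let $w$ be a local eigenvector. The span of the $w_i^\pm$ contains $w$, lies in $Tw$, and is
invariant under each $\Es_j$. By \eqref{eq:Aw}--\eqref{eq:plus} it is invariant under $A$, so it
equals $Tw$. Thus $\Es_0Tw=0$, and $\Es_1Tw=\CC w$ by Lemma \ref{lem:u}(i). Some irreducible summand
of $Tw$ is not annihilated by $\Es_1$. That summand contains $w$, and so is all of $Tw$.

Conversely, let $W$ be irreducible with endpoint $1$, and choose an eigenvector $w\in\Es_1W$ of
$\Es_1A\Es_1$. Since $\Es_0Aw\in\Es_0W=0$, the coordinates of $w$ sum to zero. So $w$ is a local
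eigenvector, and $W=Tw$ by irreducibility. \qed

\medskip\noindent
As $Tw$ determines $w$ up to a scalar, we may call $\eta$ the {\em local eigenvalue} of $Tw$.

\section{The local eigenvalues}
\label{sec:local}

In this section the sign of $b$ is used for the first time.

\begin{proposition}
\label{prop:local}
In the setting of Definition \ref{def:w}, either $\eta=a_1$, or else $\eta=-1$ and $w_i^-=0$ for all
$i$.
\end{proposition}
\proof
Suppose $\eta\ne a_1$. Then $\eta<a_1$ by \eqref{eq:PF}. Since $D\ge3$ we may take $i=2$ in
\eqref{eq:minus}, which gives
$$
\Es_2Aw_2^-=\big(a_2+b(\eta-a_1)\big)w_2^-,\qquad\qquad \Es_1Aw_2^-=b_2w_1^-=-b_2(1+\eta)w .
$$
As $b<0$, we have $a_2+b(\eta-a_1)>a_2$, so $w_2^-=0$ by \eqref{eq:PF}. The second equation now
gives $\eta=-1$ and $w_1^-=0$. If $w_i^-=0$ with $2\le i\le D-2$, then applying $\Es_{i+1}$ to
\eqref{eq:minus} gives $g_iw_{i+1}^-=0$, and $g_i\ne0$. The result follows by induction. \qed

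\begin{corollary}
\label{cor:near}
In the setting of Notation \ref{not}, if $\G$ is not a near polygon then $a_2\ne a_1c_2$.
\end{corollary}
\proof
The space $\Es_1V$ has an orthogonal basis consisting of $A\h x$ and local eigenvectors. By
Proposition \ref{prop:local}, every eigenvalue of $\Es_1A\Es_1$ on it is therefore $a_1$ or $-1$. If
$y,z,y'$ were an induced path in $\G_1(x)$, then $v=\h y-\h z+\h y'$ would satisfy
$v^tAv=-4<-v^tv$, giving an eigenvalue below $-1$. Since $x$ is arbitrary, $\G$ has no $2$-kite. If
$a_2=a_1c_2$, then $a_i=a_1c_i$ for all $i$ by \eqref{eq:near}, and $\G$ is a near polygon. \qed

\section{The modules with local eigenvalue $\boldsymbol{-1}$}
\label{sec:minus}

We can now describe the first kind of module. Here and in the next section each basis vector lies in
some $\Es_iV$, so it is an eigenvector of $\As$ with eigenvalue $\theta^*_i$.

\begin{theorem}
\label{thm:minus}
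In the setting of Notation \ref{not}, suppose that the irreducible $T$-module $W$ has endpoint $1$
and local eigenvalue $-1$, and let $0\ne w\in\Es_1W$. Then the $D$ vectors $w_i^+=\Es_iA_{i-1}w$
$(1\le i\le D)$ form a basis of $W$, and
$$
Aw_i^+=b_{i-1}w_{i-1}^++(a_{i-1}+c_{i-1}-c_i)w_i^++c_iw_{i+1}^+\qquad(1\le i\le D),
$$
where $w_0^+=w_{D+1}^+=0$.
\end{theorem}
\proof
By Corollary \ref{cor:irr} and Proposition \ref{prop:local}, the $w_i^-$ vanish and the $w_i^+$ span
$W$. The action is given by \eqref{eq:Aw} and \eqref{eq:plus}. Since $w_1^+\ne0$ and
$\Es_iAw_{i+1}^+=b_iw_i^+$ for $1\le i\le D-1$, none of $w_1^+,\ldots,w_D^+$ is zero. They are
mutually orthogonal, hence independent. \qed

\section{The modules with local eigenvalue $\boldsymbol{a_1}$}
\label{sec:a1}

For the second kind of module we need the hypothesis that $\G$ is not a near polygon.

\begin{theorem}
\label{thm:a1}
In the setting of Notation \ref{not}, assume that $\G$ is not a near polygon. Suppose that the
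irreducible $T$-module $W$ has endpoint $1$ and local eigenvalue $a_1$, and let $0\ne w\in\Es_1W$.
Then the $2D-2$ vectors
$$
w_i^+=\Es_iA_{i-1}w\quad(1\le i\le D),\qquad\quad w_i^-=\Es_iA_{i+1}w\quad(2\le i\le D-1)
$$
form a basis of $W$. We have $Aw_1^+=a_1w_1^++w_2^+$, and for $1\le i\le D-1$,
\begin{align*}
Aw_i^-={}&b_iw_{i-1}^-+a_iw_i^-+g_iw_{i+1}^--b^{i-1}(a_1+1)w_{i+1}^+ ,\\[4pt]
Aw_{i+1}^+={}&b_iw_i^++(c_{i+1}-c_i)w_i^-+\big(d_i-b^{i-1}(a_1+1)\big)w_{i+1}^+\\
 &+(g_i-c_{i+1})w_{i+1}^-+c_{i+1}w_{i+2}^+ ,
\end{align*}
where $w_1^-=-(a_1+1)w_1^+$ and $w_0^-=w_D^-=w_{D+1}^+=0$.
\end{theorem}
\proof
The vectors span $W$ by Corollary \ref{cor:irr} and Lemma \ref{lem:u}(i), and the action is
\eqref{eq:Aw}--\eqref{eq:plus} with $\eta=a_1$. The spaces $\Es_iV$ are mutually orthogonal. So it
remains to prove that $w_i^+,w_i^-$ are independent for $2\le i\le D-1$, and that $w_D^+\ne0$.

We start with $i=2$. Since $g_1=0$ and $d_1=a_1+1-c_2$, the action gives
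\begin{align*}
\Es_1Aw_2^-&=-b_2(a_1+1)w, & \Es_2Aw_2^-&=a_2w_2^-,\\
\Es_1Aw_2^+&=\big(k-c_2(a_1+1)\big)w, & \Es_2Aw_2^+&=-c_2(w_2^++w_2^-).
\end{align*}
In particular $w_2^-\ne0$. Suppose that $w_2^+$ is a multiple of $w_2^-$. Then
$\Es_2Aw_2^+=a_2w_2^+$, so $(a_2+c_2)w_2^++c_2w_2^-=0$. Applying $\Es_1A$ and taking the coefficient
of $w$, we find
$$
0=(a_2+c_2)k-c_2(a_1+1)(a_2+c_2+b_2)=k(a_2-a_1c_2).
$$
This contradicts Corollary \ref{cor:near}, so $w_2^+,w_2^-$ are independent.

Now let $2\le i\le D-1$ and suppose that $w_i^+,w_i^-$ are independent. We have
$$
\Es_iAw_{i+1}^+=b_iw_i^++(c_{i+1}-c_i)w_i^-,\qquad\qquad \Es_iAw_{i+1}^-=b_{i+1}w_i^- .
$$
If $i\le D-2$ these two images are independent, and hence so are $w_{i+1}^+,w_{i+1}^-$. If $i=D-1$
the first image is nonzero, so $w_D^+\ne0$. \qed

\medskip\noindent
These formulas agree with those of \cite[Section 13]{Mi}. To pass to the form given there,
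substitute $b^{i-1}=c_i-g_i$ and then $g_i=c_{i+1}(b^{i-1}-1)(b^{i+1}-1)^{-1}$, the latter being
Lemma \ref{lem:scalars}(i).

\section{Isomorphism classes and multiplicities}
\label{sec:iso}

In this section we complete the classification. Fix a decomposition of $V$ as an orthogonal direct
sum of irreducible $T$-modules. The {\em multiplicity} of an isomorphism class is the number of
summands that belong to it.

\begin{theorem}
\label{thm:main}
{\rm (\cite{Mi})}
In the setting of Notation \ref{not}, assume that $a_1\ne0$ and that $\G$ is not a near polygon.
Then the irreducible $T$-modules with endpoint $1$ form exactly two isomorphism classes:
\begin{itemize}
\item[{\rm (i)}] one with local eigenvalue $-1$, dimension $D$ and multiplicity $ka_1/(a_1+1)$;
\item[{\rm (ii)}] one with local eigenvalue $a_1$, dimension $2D-2$ and multiplicity $b_1/(a_1+1)$.
\end{itemize}
\end{theorem}
\proof
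By Corollary \ref{cor:irr} and Proposition \ref{prop:local}, every such module has local eigenvalue
$-1$ or $a_1$. In the bases of Theorems \ref{thm:minus} and \ref{thm:a1}, the matrices representing
$A,\Es_0,\ldots,\Es_D$ depend only on the local eigenvalue and the parameters of $\G$. So modules
with the same local eigenvalue are isomorphic. Modules with different local eigenvalues are not,
since $D<2D-2$.

Let $m$ and $n$ count the summands of $V$ with endpoint $1$ and local eigenvalue $-1$ and $a_1$,
respectively. The space $\Es_1V$ is the direct sum of the $m+n$ lines in which these summands meet
it and the line $\CC A\h x$, which comes from the one summand with endpoint $0$. On the last line
$\Es_1A\Es_1$ has eigenvalue $a_1$. Since $\Es_1V$ has dimension $k$ and $\Es_1A\Es_1$ has trace
zero,
$$
1+m+n=k,\qquad\qquad a_1-m+a_1n=0 .
$$
Hence $m=ka_1/(a_1+1)$ and $n=(k-a_1-1)/(a_1+1)=b_1/(a_1+1)$. Both numbers are positive, so both
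classes occur. \qed

\end{document}
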